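\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\bX}{\mathbf{X}}
\newcommand{\tX}{\widetilde{\mathbf{X}}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\Xts}{\mathbf{X}_{\mathrm{tr\text{-}sq}}}
\newcommand{\cC}{\mathcal{C}}

\title{A short proof of the characterization of bucolic complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bre\v sar, Chalopin, Chepoi, Gologranc, and Osajda characterized bucolic
complexes by local conditions on their $2$-skeleta and by weak modularity of
their $1$-skeleta. We give a short, self-contained proof of this theorem. The
level-by-level construction of the universal cover is replaced by a single
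cancellation lemma for walks, in the style of Garside, and the cube and prism
conditions are derived together by parallel transport. The argument also
reproves the local-to-global characterization of weakly modular graphs.
\end{abstract}

\maketitle

\section{Introduction}

Bucolic complexes were introduced in \cite{BCCGO} to treat CAT(0) cubical
complexes and systolic complexes in one framework. Their definition asks for
simple connectivity and for three local conditions. The main theorem of
\cite{BCCGO} converts these requirements into a global metric property of the
$1$-skeleton, and the other results of that paper on bucolic complexes rest on
it. It reads as follows (the terms are defined in Section~\ref{s:prel}).

\begin{theorem}[{\cite[Theorem 1]{BCCGO}}]\label{t:main}
Let $\bX$ be a flag prism complex. The following are equivalent:
\begin{itemize}
\item[(i)] $\bX$ is bucolic;
\item[(ii)] $\bX^{(2)}$ is a connected, simply connected flag triangle-square
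complex in which the wheel, $3$-cube, and $3$-prism conditions hold;
\item[(iii)] $G(\bX)$ is connected and weakly modular and has no induced
$K_{2,3}$, $W_4$, or $W_4^-$; that is, $G(\bX)$ is a bucolic graph without
infinite hypercubes.
\end{itemize}
Furthermore, every connected flag prism complex in which the wheel, cube, and
prism conditions hold has a bucolic universal cover.
\end{theorem}

Flagness is a standing assumption in \cite{BCCGO}. It cannot be dropped, as
the $2$-skeleton of a $3$-cube shows. No local finiteness and no bound on the
dimension is assumed.

The hard implication is (ii)$\Rightarrow$(iii). In \cite{BCCGO} it is proved
by building the universal cover one sphere at a time, with five inductive
invariants and thirteen lemmas. We build no cover for this implication.
Instead, we isolate a condition on seven vertices, the \emph{hexagon condition}
of Definition~\ref{d:hex}, and prove the following criterion.

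\begin{theorem}\label{t:wm}
A connected graph is weakly modular if and only if it satisfies the hexagon
condition and its triangle-square complex is simply connected.
\end{theorem}

The idea is to consider walks that are allowed to pause, up to changing one
inner vertex at a time. Simple connectivity says that two walks with the same
ends become equivalent after enough pauses have been appended. One induction
(Lemma~\ref{l:key}) describes when two walks become equivalent after one more
step. It shows that the pauses can be cancelled, and it also produces the
vertices required by the triangle and quadrangle conditions.

The passage from dimension two to all dimensions, which takes seven lemmas in
\cite{BCCGO}, also becomes short: the cube and prism conditions are two
instances of one statement (Lemma~\ref{l:product}). The only outside facts that
we use are the description of edge-path homotopy in a $2$-complex and the
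lifting properties of covering spaces \cite[Chapter 1]{Ha}.

\medskip\noindent
{\bf Article's structure.} Section~\ref{s:prel} contains the definitions, and
Section~\ref{s:related} discusses earlier proofs and the origin of the ideas
used here. Theorem~\ref{t:wm} is proved in Section~\ref{s:wm} and
Theorem~\ref{t:main} in Section~\ref{s:buc}.

\section{Preliminaries}\label{s:prel}

\subsection{Graphs}
Graphs are simple and may be infinite, and $d$ denotes the graph distance. We
write $p\sim q$ if $p$ and $q$ are adjacent. We write $p\simeq q$, and call $p$
and $q$ \emph{close}, if they are equal or adjacent. The subgraph induced by the
neighbors of a vertex $c$ is denoted by $N(c)$. A \emph{walk of length $n$} is
a sequence $(x_0,\dots,x_n)$ with $x_{i-1}\simeq x_i$ for all $i$. A step with
$x_{i-1}=x_i$ is a \emph{pause}, and a walk without pauses is a \emph{path}. A
\emph{square} is an induced $4$-cycle. Note that a closed walk of length $4$ or
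$5$ is an induced cycle as soon as no two of its non-consecutive terms are
close.

The \emph{wheel} $W_k$ consists of a $k$-cycle, the \emph{rim}, and a
\emph{center} adjacent to the whole rim. Deleting one edge at the center of
$W_4$ gives $W_4^-$. The graph $\widehat W_5$ is $W_5$ together with a vertex
adjacent to two consecutive rim vertices and to nothing else. A \emph{Hamming
graph} is a connected component of a Cartesian product of complete graphs. A
\emph{cube} of a graph is an induced subgraph isomorphic to a product of
finitely many copies of $K_2$.

\begin{definition}[Weakly modular graphs]
A connected graph is \emph{weakly modular} if any two vertices $w,w'$ with
$d(v,w)=d(v,w')=n\ge1$ have a common neighbor at distance $n-1$ from $v$ in
each of the following cases:
\begin{itemize}
\item[(TC)] $w\simeq w'$;
\item[(QC)] $w$ and $w'$ have a common neighbor at distance $n+1$ from $v$.
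\end{itemize}
\end{definition}

These are the usual triangle and quadrangle conditions. We have added only
cases that are trivial ($n=1$ or $w=w'$) or that follow from (TC).

\begin{definition}[Hexagon condition]\label{d:hex}
Write $p\bowtie_x q$ if some vertex is close to each of $x,p,q$. A graph
satisfies the \emph{hexagon condition} if, whenever
$w\bowtie_x c\bowtie_x w'$ and $z$ is close to each of $w,c,w'$, we have
\[
w\bowtie_x w'\qquad\text{or}\qquad w\bowtie_x z\bowtie_x w'.
\]
The vertices need not be distinct; see Figure~\ref{f:hex}.
\end{definition}

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.15,every node/.style={inner sep=2pt}]
\node (c) at (0,0) {$c$};
\node (z) at (90:1) {$z$};
\node (w) at (150:1) {$w$};
\node (u) at (210:1) {$u$};
\node (x) at (270:1) {$x$};
\node (uu) at (330:1) {$u'$};
\node (ww) at (30:1) {$w'$};
\draw (x)--(u); \draw (u)--(w); \draw (w)--(z);
\draw (z)--(ww); \draw (ww)--(uu); \draw (uu)--(x);
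\draw (c)--(u); \draw (c)--(uu); \draw (c)--(z);
\end{tikzpicture}
\caption{The hypothesis of the hexagon condition. Lines join close vertices,
and further edges may be present.}\label{f:hex}
\end{figure}

\subsection{Prism complexes}
A \emph{prism} is a product of finitely many finite-dimensional simplices. In a
\emph{prism complex} $\bX$ every cell is a prism, and two cells that meet do so
in a common face. We write $G(\bX)$ for the $1$-skeleton and $\bX^{(2)}$ for the
$2$-skeleton. The \emph{star} of a vertex is the union of the cells containing
it. The complex is \emph{flag} if the $1$-skeleta of its cells are exactly the
induced Hamming subgraphs of $G(\bX)$. As in \cite{BCCGO}, this rules out
infinite cliques and induced infinite hypercubes in $G(\bX)$.

The \emph{triangle-square complex} $\Xts(G)$ of a graph $G$ has one $2$-cell
for each triangle and each square of $G$. If $\bX$ is flag, then
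$\bX^{(2)}=\Xts(G(\bX))$, which is what it means for $\bX^{(2)}$ to be a flag
triangle-square complex. Recall that $\bX$ is simply connected exactly when
$\bX^{(2)}$ is.

\subsection{Bucolic complexes and bucolic graphs}

\begin{definition}[Bucolic complexes \cite{BCCGO}]
A connected, simply connected flag prism complex is \emph{bucolic} if it has
the following properties.

\smallskip\noindent
\emph{Wheel condition:} the $1$-skeleton has no induced $W_4$, and for each
induced $\widehat W_5$ some vertex is adjacent to all seven of its vertices.

\smallskip\noindent
\emph{Cube condition:} for $k\ge2$, three $k$-cubes whose pairwise
intersections are $(k-1)$-cubes and whose common intersection is a
$(k-2)$-cube lie in a $(k+1)$-cube.

\smallskip\noindent
\emph{Prism condition:} a cube and a simplex whose intersection is an edge lie
in a common cell.
\end{definition}

The last two conditions have the following versions for triangle-square
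complexes. We say that a graph $G$ satisfies them if $\Xts(G)$ does.

\smallskip\noindent
\emph{$3$-Cube condition:} three squares whose pairwise intersections are edges
and whose common intersection is a vertex lie in a copy of the $2$-skeleton of
a $3$-cube.

\smallskip\noindent
\emph{$3$-Prism condition:} a triangle and a square whose intersection is an
edge lie in a copy of the $2$-skeleton of a triangular prism.

\smallskip
A \emph{bucolic graph} is a weakly modular graph with no infinite clique and no
induced $K_{2,3}$, $W_4$, or $W_4^-$. A bucolic graph or complex is
\emph{strongly bucolic} if it has no induced $W_5$.

\section{Related work}\label{s:related}

Chepoi \cite{Ch} proved the cubical and systolic cases of
Theorem~\ref{t:main} with disk diagrams. The level-by-level method of
\cite{BCCGO} follows Osajda \cite{Os}. Chalopin, Chepoi, Hirai, and Osajda
\cite[Theorem 3.1]{CCHO} later used it to show that a \emph{locally weakly
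modular} graph, that is, one satisfying (TC) and (QC) for $n=2$, is weakly
modular if its triangle-square complex is simply connected. The same method is
adapted to graphs with convex balls in \cite{CCG}. Other papers, including
recent ones, quote these theorems rather than reprove them \cite{Ge,CCK,MNST}.

The theorem of \cite{CCHO} is the closest result to Theorem~\ref{t:wm}, and we
do not use it. It follows from Theorem~\ref{t:wm}, because our proof that weak
modularity implies the hexagon condition needs only the case $n=2$. The hexagon
condition is strictly weaker than local weak modularity, and this is what lets
us check it directly from the local conditions in (ii). For instance, the
$5$-cycle satisfies those conditions but is not locally weakly modular.

Several ingredients are borrowed. Walks with pauses come from the discrete
homotopy theory of Barcelo, Kramer, Laubenbacher, and Weaver \cite{BKLW}, and
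Lemma~\ref{l:stable} is in essence their description of the discrete
fundamental group. The double induction in Lemma~\ref{l:key} is modeled on
Garside's proof of cancellativity for positive braids \cite[Theorem H]{Ga},
with the hexagon condition in the role of Dehornoy's cube condition \cite{De}.
The configuration in Figure~\ref{f:hex} already occurs in \cite{BCCGO}, in the
proof that the gluing relation on a new sphere is transitive.
Lemma~\ref{l:convex} and the short derivation of the $3$-prism condition from
(TC) are also from \cite{BCCGO}; we include the proofs. Finally,
Lemma~\ref{l:pos} establishes a case of Maurer's positioning condition
\cite{Ma}.

\section{Weakly modular graphs}\label{s:wm}

In this section $G$ is a connected graph with a fixed vertex $v$.

\subsection{Walks and flips}
A \emph{flip} of a walk $(x_0,\dots,x_n)$ replaces one term $x_i$, $0<i<n$, by
any vertex close to both $x_{i-1}$ and $x_{i+1}$. Two walks are
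\emph{equivalent} if they are related by a sequence of flips. Flips preserve
the length and both ends. Let $\cC_n$ be the set of equivalence classes of
walks of length $n$ starting at $v$. If $\alpha\in\cC_n$ ends at a vertex close
to $z$, then appending $z$ gives a well-defined class $\alpha z\in\cC_{n+1}$.

For $n\ge1$, call $\alpha,\beta\in\cC_n$ \emph{siblings}, and write
$\alpha\bowtie\beta$, if $\alpha=\gamma p$ and $\beta=\gamma q$ for some
$\gamma\in\cC_{n-1}$ and some vertices $p,q$. This relation is reflexive and
symmetric. We record three facts about it.
\begin{itemize}
\item[(S1)] Siblings that end at the same vertex are equal.
\item[(S2)] Let $\gamma$ end at $x$ and let $d(x,p)\le2$. The class
$\gamma[p]:=\gamma yp$ does not depend on the choice of $y\simeq x,p$. Hence
$p\bowtie_x q$ implies $\gamma[p]\bowtie\gamma[q]$.
\item[(S3)] If $\alpha,\beta\in\cC_n$, $n\ge1$, and $\alpha z=\beta z$, then
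there is a chain
$\alpha=\alpha_0\bowtie\alpha_1\bowtie\dots\bowtie\alpha_m=\beta$ of classes
ending at vertices close to $z$.
\end{itemize}
The first two are immediate. For (S3), take a sequence of flips witnessing
$\alpha z=\beta z$ and delete the final $z$ from every walk. A flip at position
$n$ replaces the class of the truncated walk by a sibling, and any other flip
leaves this class unchanged.

\begin{lemma}\label{l:stable}
If $\Xts(G)$ is simply connected and $\alpha,\beta\in\cC_n$ end at the same
vertex $z$, then $\alpha z\cdots z=\beta z\cdots z$ for some finite number of
appended copies of $z$.
\end{lemma}

\begin{proof}
The flip $(p,p,q)\leftrightarrow(p,q,q)$ moves a pause, so the positions of the
pauses do not affect the class of a walk. Thus ``equivalent after inserting
pauses'' is an equivalence relation. The flips
\[
(p,q,p)\leftrightarrow(p,p,p),\qquad (p,q,r)\leftrightarrow(p,p,r),\qquad
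(p,q,r)\leftrightarrow(p,s,r)
\]
show that it allows us to erase a backtrack and to push a path across a
triangle $pqr$ or a square $pqrs$. These moves generate homotopy of paths with
fixed ends in $\Xts(G)$.
\end{proof}

\begin{lemma}\label{l:key}
Let $G$ satisfy the hexagon condition. If $\alpha,\beta\in\cC_n$, $n\ge1$, and
$\alpha z=\beta z$, then
\begin{equation}\label{e:key}
\alpha\bowtie\beta\quad\text{or}\quad
\alpha\bowtie\zeta\bowtie\beta\ \text{ for some $\zeta\in\cC_n$ ending at $z$.}
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $n$. Any two classes in $\cC_1$ are siblings, so let
$n\ge2$, and take a chain as in (S3).

Suppose first that the chain is $\alpha\bowtie\mu\bowtie\beta$. Let its terms
end at $w,c,w'$, which are all close to $z$. There are
$\delta,\delta'\in\cC_{n-1}$ with
\[
\alpha=\delta w,\qquad \mu=\delta c=\delta'c,\qquad \beta=\delta'w'.
\]
The induction hypothesis, applied to $\delta c=\delta'c$, leaves two cases.

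\smallskip\noindent
\emph{Case 1: $\delta\bowtie\delta'$.} Write $\delta=\gamma u$ and
$\delta'=\gamma u'$, where $\gamma$ ends at $x$. Then $\alpha=\gamma[w]$ and
$\beta=\gamma[w']$, and the vertices $u,u'$ show that
$w\bowtie_x c\bowtie_x w'$. The hexagon condition and (S2) give \eqref{e:key}
with $\zeta=\gamma[z]$.

\smallskip\noindent
\emph{Case 2: $\delta\bowtie\varepsilon\bowtie\delta'$, where
$\varepsilon\in\cC_{n-1}$ ends at $c$.} Put $\zeta=\varepsilon z$. Write
$\delta=\gamma u$ and $\varepsilon=\gamma c$, where $\gamma$ ends at $x$. Then
$\alpha=\gamma[w]$ and $\zeta=\gamma[z]$, and the vertices $u,c$ show that
$w\bowtie_x c\bowtie_x z$. Apply the hexagon condition with $z$ in place of
$w'$. Either alternative gives $w\bowtie_x z$, so $\alpha\bowtie\zeta$. By
symmetry, $\beta\bowtie\zeta$.

\smallskip
For a chain of length $m>2$, use induction on $m$. By \eqref{e:key} for
$\alpha$ and $\alpha_{m-1}$, either $\alpha\bowtie\alpha_{m-1}\bowtie\beta$,
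which was just treated, or
$\alpha\bowtie\zeta\bowtie\alpha_{m-1}\bowtie\beta$ with $\zeta$ ending at $z$.
In the latter case, apply what was just proved to
$\zeta\bowtie\alpha_{m-1}\bowtie\beta$. We get $\zeta\bowtie\beta$ or
$\zeta\bowtie\zeta'\bowtie\beta$ with $\zeta'$ ending at $z$. As
$\zeta'=\zeta$ by (S1), in both cases $\alpha\bowtie\zeta\bowtie\beta$.
\end{proof}

\subsection{Proof of Theorem \ref{t:wm}}
Suppose that $G$ satisfies the hexagon condition and that $\Xts(G)$ is simply
connected. If $\alpha,\beta\in\cC_n$, $n\ge1$, both end at $z$ and
$\alpha z=\beta z$, then $\alpha=\beta$ by Lemma~\ref{l:key} and (S1). So the
pauses in Lemma~\ref{l:stable} can be cancelled one at a time, and \emph{a
class is determined by its length and its last vertex}.

Now let $d(v,w)=d(v,w')=n\ge1$, and let $\alpha,\beta\in\cC_n$ end at $w,w'$.
In case (TC) put $z=w$. In case (QC) let $z$ be the given common neighbor at
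distance $n+1$ from $v$. Then $\alpha z=\beta z$, so \eqref{e:key} holds. In
case (TC) a class $\zeta\in\cC_n$ ending at $z$ equals $\alpha$, and in case
(QC) there is no such class. Thus $\alpha\bowtie\beta$, say $\alpha=\gamma w$
and $\beta=\gamma w'$. The last vertex of $\gamma$ is a common neighbor of $w$
and $w'$ at distance $n-1$ from $v$. Since $v$ was arbitrary, $G$ is weakly
modular.

Conversely, let $G$ be weakly modular. In the hypothesis of the hexagon
condition, $w$ and $w'$ are at distance at most $2$ from $x$. If $d(x,z)=3$,
then (QC) gives $w\bowtie_x w'$. If $d(x,z)\le2$, then $w\bowtie_x z$: this is
trivial if $w$ or $z$ is close to $x$, and it is (TC) otherwise. Likewise
$z\bowtie_x w'$.

It remains to prove simple connectivity. Any two shortest paths from $v$ to a
vertex $z$ are homotopic, by induction on $d(v,z)$. Indeed, if $d(v,z)\ge2$,
then by (QC) their penultimate vertices $w,w'$ have a common neighbor $x$
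nearer to $v$. By induction we may assume that the paths agree up to $x$, and
the closed walk $(x,w,z,w',x)$ is null-homotopic. Let $g_z$ be the homotopy
class of these paths. For every edge $wz$, the class $g_w$ followed by $wz$ is
$g_z$. This is clear if $d(v,w)\ne d(v,z)$, and it follows from (TC) otherwise.
Hence every path from $v$ to $z$ has class $g_z$. \qed

\section{Bucolic complexes and their skeleta}\label{s:buc}

In this section we prove Theorem~\ref{t:main}. Throughout, $\bX$ is a connected
flag prism complex and $G=G(\bX)$.

\subsection{Auxiliary results}
We say that a graph has \emph{convex squares} if, in each square $pqrs$, the
vertices $p$ and $r$ have no common neighbors other than $q$ and $s$. In such a
graph a square is determined by any three of its vertices.

\begin{lemma}\label{l:convex}
The graph $G$ has no induced $K_{2,3}$ or $W_4^-$. If it has no induced $W_4$,
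then it has convex squares.
\end{lemma}

\begin{proof}
Both $K_{2,3}$ and $W_4^-$ contain two squares with exactly three common
vertices, and such cells cannot meet in a face. Given a square $pqrs$, a third
common neighbor of $p$ and $r$ induces with it a $K_{2,3}$, a $W_4^-$, or a
$W_4$, according as it is adjacent to none, one, or both of $q,s$.
\end{proof}

Each of (i), (ii), (iii) excludes $W_4$, and so does the hypothesis of the last
assertion of the theorem. \emph{From now on we therefore assume that $G$ has no
induced $W_4$.} Thus $G$ has convex squares, and no $N(c)$ contains a square.

Two neighbors $p,q$ of $c$ are \emph{orthogonal at $c$} if there is a square
$cprq$. Its vertex $r$ is unique, and we denote it by $\tau_{cq}(p)$. In these
terms, the $3$-cube condition says that three pairwise orthogonal neighbors of
$c$ lie, together with $c$, in a copy of the $2$-skeleton of a $3$-cube.

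\begin{lemma}\label{l:local}
Let $G$ satisfy the $3$-prism condition.
\begin{itemize}
\item[(a)] Let $p,q$ be orthogonal at $c$, let $C$ be the component of $N(c)$
containing $p$, and put $\tau=\tau_{cq}$. Then every vertex of $C$ is
orthogonal to $q$, and every edge $ab$ of $C$ gives a square
$a\,b\,\tau(b)\,\tau(a)$.
\item[(b)] Let $p,q\in N(c)$, and let $r\ne c$ be close to $p$ and $q$. If
$p,q$ lie in different components of $N(c)$, then $cprq$ is a square. If they
lie in the same component, then $p\simeq q$ or $r\sim c$.
\item[(c)] If $(p,q,r,s,p)$ is a closed walk and $x\simeq p,s$, then
$q\bowtie_x r$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $ab$ be an edge of $C$ with $a$ orthogonal to $q$. The triangle $cab$
and the square $c\,a\,\tau(a)\,q$ lie in a triangular prism. Its other two
square faces show that $b$ is orthogonal to $q$ and that
$a\,b\,\tau(b)\,\tau(a)$ is a square. Now use the connectivity of $C$.

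(b) If $p\simeq q$ or $r\sim c$, then $p,q$ lie in the same component.
Otherwise $cprq$ is a square, and $p,q$ lie in different components by (a),
since $q$ is not orthogonal to itself.

(c) If $p\simeq r$, then $p$ is close to $x,q,r$. If $s\simeq q$, then $s$ is.
Otherwise $pqrs$ is a square. If $x=p$ or $x=s$, take $q$ or $r$, respectively.
If not, apply the $3$-prism condition to this square and the triangle $xps$.
\end{proof}

\subsection{Proof of (i)$\Rightarrow$(ii)}
The $3$-cube condition is the cube condition for $k=2$. The $3$-prism condition
follows from the prism condition, because in a prism the smallest face
containing a triangle and a square with a common edge is a triangular prism.

\subsection{Proof of (ii)$\Rightarrow$(iii)}
By Lemma~\ref{l:convex} and Theorem~\ref{t:wm}, it is enough to prove the
following.

\begin{lemma}\label{l:hex}
The wheel, $3$-cube, and $3$-prism conditions imply the hexagon condition.
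\end{lemma}

\begin{proof}
Let $u\simeq x,w,c$ and $u'\simeq x,c,w'$ and $z\simeq w,c,w'$, as in
Figure~\ref{f:hex}. Suppose that both alternatives of the hexagon condition
fail. Since the first fails, no vertex is close to all of $x,w,w'$. In
particular $u\not\simeq w'$ and $u'\not\simeq w$, and hence $w,w'\ne c$.

The second alternative holds if $x\simeq c$, by Lemma~\ref{l:local}(c) applied
to $(u,w,z,c,u)$ and $(u',w',z,c,u')$. It also holds if $z$ is close to both
$u$ and $u'$. So $x\not\simeq c$ and, by symmetry, we may assume
$z\not\simeq u$. It follows that $u,u',z\in N(c)$. Put
\[
(p_1,p_2,p_3)=(u,u',z),\qquad (r_1,r_2,r_3)=(w',w,x).
\]
Then $r_i\ne c$, and $r_i\simeq p_j$ for $i\ne j$. We reach a contradiction by
finding a vertex close to $r_1,r_2,r_3$. There are three cases, according to
the number of components of $N(c)$ that meet $\{p_1,p_2,p_3\}$.

\smallskip\noindent
\emph{Case 1: three components.} By Lemma~\ref{l:local}(b), $cp_ir_kp_j$ is a
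square whenever $\{i,j,k\}=\{1,2,3\}$. The $3$-cube condition gives the vertex.

\smallskip\noindent
\emph{Case 2: two components.} Let $p_i,p_j$ lie in a component $C$ that does
not contain $p_k$. By Lemma~\ref{l:local}(a,b), the map $\tau=\tau_{cp_k}$ is
defined on $C$, preserves closeness there, and satisfies $\tau(p_i)=r_j$ and
$\tau(p_j)=r_i$. Moreover, $r_k\sim c$ or $p_i\simeq p_j$. If $r_k\sim c$, then
$r_k\in C$, and $\tau(r_k)$ is close to $r_i,r_j,r_k$. If $p_i\simeq p_j$, then
$r_i\simeq r_j$, and we apply Lemma~\ref{l:local}(c) to the vertex $r_k$ and
the closed walk $(p_i,r_j,r_i,p_j,p_i)$.

\smallskip\noindent
\emph{Case 3: one component $C$.} Lemma~\ref{l:local}(b) gives $u\simeq u'$
and $w\sim c$. We have $z\not\simeq u'$, since otherwise $uwzu'$ is a square in
$N(c)$. Hence $w'\sim c$, by the same lemma. We have $w\not\simeq w'$, since
otherwise $uww'u'$ is a square in $N(c)$. Thus $(u,w,z,w',u',u)$ is an induced
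$5$-cycle in $C$. As $x\not\simeq c$, Lemma~\ref{l:local}(b) shows that any
vertex of $C$ close to $x$ is close to both $u$ and $u'$. Therefore
$x\not\simeq w,z,w'$. The seven vertices induce a $\widehat W_5$, and the wheel
condition gives the vertex.
\end{proof}

\subsection{Proof of (iii)$\Rightarrow$(ii)}
Let $G$ be weakly modular. By Theorem~\ref{t:wm}, $\bX^{(2)}$ is simply
connected and $G$ satisfies the hexagon condition. We check the three local
conditions.

\medskip\noindent
{\bf $3$-Prism condition.} Let $pqrs$ be a square and $xps$ a triangle. By
convexity of squares, $d(x,q)=d(x,r)=2$, so (TC) gives a vertex $y\sim x,q,r$.
Clearly $y\ne p,s$, and $y\nsim p,s$ by convexity again. The six vertices induce
a triangular prism. In particular, Lemma~\ref{l:local} is now available.

\begin{lemma}\label{l:pos}
Let $G$ be weakly modular.
\begin{itemize}
\item[(a)] If $rtst'$ is a square, $d(v,r)=k$, and $d(v,t)=d(v,t')=k+1$, then
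$d(v,s)=k+2$.
\item[(b)] A map from a Hamming graph to $G$ that takes edges to edges and
squares to squares preserves distances.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that $d(v,s)\le k+1$. Then $t$ has a neighbor $y\simeq s$ with
$d(v,y)=k$: take $y=s$ if $d(v,s)=k$, and use (TC) otherwise. At $t$, the
vertices $s$ and $r$ are orthogonal. So by Lemma~\ref{l:local}(a) there is a
square $tymr$ with $m\simeq t'$. Since $y\ne r$, we have $k\ge1$. By (QC), $y$
and $r$ have a common neighbor at distance $k-1$ from $v$, and by convexity of
squares it is $m$. This contradicts $d(v,t')=k+1$.

(b) In a Hamming graph, a vertex at distance $k+2$ from $v$ lies in a square
whose other vertices are at distances $k+1$, $k$, $k+1$ from $v$. Use (a) and
induction on the distance.
\end{proof}

\noindent
{\bf $3$-Cube condition.} Let $cp_ir_kp_j$, $\{i,j,k\}=\{1,2,3\}$, be three
squares. Since $d(p_i,c)=1$ and $d(p_i,p_j)=d(p_i,p_k)=2$,
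Lemma~\ref{l:pos}(a) gives $d(p_i,r_i)=3$. Hence $d(r_i,r_j)=2$ for $i\ne j$.
Apply (QC) with base point $r_1$ to $r_2,r_3$ and their common neighbor $p_1$.
We obtain $y\sim r_1,r_2,r_3$, and $y\not\simeq p_i$ because $d(p_i,r_i)=3$. So
each $p_ir_jyr_k$ is a square, and the eight vertices induce a $3$-cube by
Lemma~\ref{l:pos}(b).

\medskip\noindent
{\bf Wheel condition.} Consider an induced $\widehat W_5$ with center $c$, rim
$(u,w,z,w',u',u)$, and extra vertex $x\sim u,u'$. The hexagon condition gives a
vertex $y$ close to $x$, to $w$, and to one of $w',z$. Note that $y\ne c,w$,
since $y\simeq x$.

We claim that $y\sim c$. If $y\simeq w'$, this is Lemma~\ref{l:local}(b)
applied to $w,w'\in N(c)$. If $y\simeq z$, then $(y,z,c,u)$ is a walk in
$N(w)$, and $x$ is close to $y$ and $u$ but not to $w$. So $y\simeq u$ by
Lemma~\ref{l:local}(b), and the same lemma applied to $u,z\in N(c)$ gives
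$y\sim c$.

Thus $y$ lies in the component of $N(c)$ that contains the rim. Since $x$ is
close to $y,u,u'$ but not to $c$, Lemma~\ref{l:local}(b) gives $y\simeq u,u'$.
Now $y$ is close to four rim vertices. It is also close to the fifth, because
$N(c)$ contains no square. No vertex of $\widehat W_5$ is close to all seven,
so $y$ is adjacent to all of them.

\subsection{Proof of (ii)$\&$(iii)$\Rightarrow$(i)}
We need two lemmas about cubes.

\begin{lemma}\label{l:corner}
In a graph with convex squares, let $Q$ be a cube and $P$ an induced Hamming
subgraph. If $P$ contains a vertex $c$ of $Q$ and all neighbors of $c$ in $Q$,
then $P$ contains $Q$.
\end{lemma}

\begin{proof}
Any other vertex of $Q$ lies in a square of $Q$ whose remaining three vertices
are nearer to $c$ in $Q$. By induction these three lie in $P$. They form an
induced path, so they lie in a square of $P$, and the two squares coincide.
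\end{proof}

\begin{lemma}\label{l:product}
Assume {\rm(ii)} and {\rm(iii)}. Let a cube $Q$ and a clique $\sigma$ of $G$
contain a vertex $c$. Suppose that each vertex of $\sigma\setminus\{c\}$ is
orthogonal at $c$ to all neighbors of $c$ in $Q$. Then $Q\cup\sigma$ lies in an
induced subgraph isomorphic to $Q\mathbin{\square}\sigma$.
\end{lemma}

\begin{proof}
For $h\in Q$, let $F_h$ be the set of neighbors of $h$ that are orthogonal at
$h$ to all neighbors of $h$ in $Q$. Let $q\in F_h$, let $hg$ be an edge of $Q$,
and put $q'=\tau_{hg}(q)$. Then $q'$ is orthogonal to $h$ at $g$, and
$\tau_{gh}(q')=q$. Any other neighbor $e$ of $g$ in $Q$ lies in a square
$hgeg'$ of $Q$. The vertices $q,g,g'$ are pairwise orthogonal at $h$, so the
$3$-cube condition applies. The faces of the resulting $3$-cube show that $q'$
is orthogonal to $e$ at $g$ and that
\[
\tau_{ge}\,\tau_{hg}(q)=\tau_{g'e}\,\tau_{hg'}(q).
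\]
Thus $\tau_{hg}$ maps $F_h$ to $F_g$, and composing these maps along a
backtrack or around a square of $Q$ gives the identity. Since $\Xts(Q)$ is
simply connected, the image $q_h\in F_h$ of a vertex $q\in F_c$ under the
composition along a path from $c$ to $h$ in $Q$ depends only on $q$ and $h$.

Put also $c_h=h$, and consider the map $(h,q)\mapsto q_h$ from
$Q\mathbin{\square}\sigma$ to $G$. It takes edges to edges and squares to
squares. For a square of $Q\times\{q\}$ with $q\ne c$, the image is a face of
one of the $3$-cubes above. For the product of an edge of $Q$ with an edge $cq$
of $\sigma$, this is the definition of $\tau$. For its product with any other
edge of $\sigma$, apply Lemma~\ref{l:local}(a) repeatedly along a path from
$c$. By Lemma~\ref{l:pos}(b), the map is an isomorphism onto an induced
subgraph.
\end{proof}

Since $\bX$ is flag, the subgraph given by Lemma~\ref{l:product} is the
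$1$-skeleton of a cell.

\medskip\noindent
{\bf Cube condition.} Let $Q_1,Q_2,Q_3$ be as in this condition, and let $c$ be
a common vertex. Let $A$ be the set of the $k-2$ neighbors of $c$ in
$Q_1\cap Q_2\cap Q_3$. There are distinct vertices $p_1,p_2,p_3$ such that the
neighbors of $c$ in $Q_i$ are the vertices of $A$ and the two $p_j$ with
$j\ne i$. The cubes $Q_2$ and $Q_3$ show that $p_1$ is orthogonal to every
vertex of $A\cup\{p_2,p_3\}$. Lemma~\ref{l:product}, applied to $Q_1$ and
$\{c,p_1\}$, gives a $(k+1)$-cube. It contains $Q_2$ and $Q_3$ by
Lemma~\ref{l:corner}.

\medskip\noindent
{\bf Prism condition.} Let a cube $Q$ and a simplex $\sigma$ meet in an edge
$cq$. Let $Q'$ be the facet of $Q$ that contains $c$ but not $q$. The vertex
$q$ is orthogonal at $c$ to all neighbors of $c$ in $Q'$. By
Lemma~\ref{l:local}(a), so is every vertex of $\sigma\setminus\{c\}$.
Lemma~\ref{l:product} gives a prism containing $Q'\cup\sigma$, and it contains
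$Q$ by Lemma~\ref{l:corner}.

\subsection{The universal cover}
It remains to prove the last assertion of Theorem~\ref{t:main}. Let $\bX$
satisfy the wheel, cube, and prism conditions. Let $f\colon\tX\to\bX$ be the
universal cover, with the lifted cells, and put $\tG=G(\tX)$. Stars in $\bX$
are contractible, so $f$ maps the star of each vertex isomorphically onto the
star of its image. Hence $\tX$ is a prism complex. It satisfies the cube and
prism conditions, because these concern cells with a common vertex.

Since every triangle of $G$ spans a cell, $f$ maps the subgraph induced by a
vertex and its neighbors isomorphically onto the corresponding subgraph of $G$.
In particular, two vertices at distance $2$ have images that are not close. It
follows that $f$ takes squares to squares and induced wheels to induced wheels.
It also follows that $\tG$ has convex squares and no induced $W_4$.

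\medskip\noindent
{\bf Wheel condition.} Take an induced $\widehat W_5$ in $\tG$, labeled as
before. Any two of its vertices are at distance at most $2$, except perhaps $x$
and $z$. We have $f(x)\not\simeq f(z)$ by Lemma~\ref{l:local}(b), applied to
$f(u),f(z)\in N(f(c))$. So the image is an induced $\widehat W_5$, and some
vertex of $G$ is adjacent to all of it. Lift this vertex to a neighbor $y$ of
$c$. The isomorphism at $c$ shows that $y$ is adjacent to the rim, and then the
isomorphism at $u$ shows that $y\sim x$.

\medskip\noindent
{\bf Flagness.} The $1$-skeleton of a cell of $\tX$ is induced, because its
image is. Conversely, we first show that each cube $Q$ of $\tG$ spans a cell,
by induction on the dimension. If $Q$ is a square, lift the cell spanned by
$f(Q)$. If $Q$ has dimension at least $3$, apply the cube condition to three
facets of $Q$ through one vertex. This gives a cubical cell of the same
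dimension as $Q$, whose $1$-skeleton is $Q$ by Lemma~\ref{l:corner}.

Now let $H$ be any induced Hamming subgraph of $\tG$. Any two vertices of $H$
lie in a cube of $H$, hence in a cell. So $f$ is injective on $H$ and preserves
non-adjacency there. Thus $f(H)$ is an induced Hamming subgraph of $G$ and
spans a cell. The lift of this cell through a vertex of $H$ has $1$-skeleton
$H$. Hence $\tX$ is flag, and therefore bucolic. This completes the proof of
Theorem~\ref{t:main}. \qed

\medskip
An induced $W_5$ in $\tG$ projects to an induced $W_5$ in $G$. So we also
recover the version of Theorem~\ref{t:main} for strongly bucolic complexes
given in \cite{BCCGO}.

\begin{corollary}
Theorem~\ref{t:main} remains true if ``bucolic'' is replaced by ``strongly
bucolic'' and an induced $W_5$ is forbidden wherever an induced $W_4$ is.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{BKLW} H. Barcelo, X. Kramer, R. Laubenbacher, and C. Weaver,
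\emph{Foundations of a connectivity theory for simplicial complexes},
Adv. in Appl. Math. \textbf{26} (2001), 97--128.

\bibitem{BCCGO} B. Bre\v sar, J. Chalopin, V. Chepoi, T. Gologranc, and
D. Osajda, \emph{Bucolic complexes}, Adv. Math. \textbf{243} (2013), 127--167;
arXiv:1202.1149.

\bibitem{CCG} J. Chalopin, V. Chepoi, and U. Giocanti,
\emph{Graphs with convex balls}, arXiv:2201.01599.

\bibitem{CCHO} J. Chalopin, V. Chepoi, H. Hirai, and D. Osajda,
\emph{Weakly modular graphs and nonpositive curvature},
Mem. Amer. Math. Soc. \textbf{268} (2020), no.~1309.

\bibitem{CCK} J. Chalopin, V. Chepoi, and M. Kokkou,
\emph{Distance-based certification for leader election in meshed graphs and
local recognition of their subclasses}, arXiv:2602.12894.

\bibitem{Ch} V. Chepoi, \emph{Graphs of some CAT(0) complexes},
Adv. in Appl. Math. \textbf{24} (2000), 125--179.

\bibitem{De} P. Dehornoy, \emph{Complete positive group presentations},
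J. Algebra \textbf{268} (2003), 156--197.

\bibitem{Ga} F. A. Garside, \emph{The braid group and other groups},
Quart. J. Math. Oxford Ser. (2) \textbf{20} (1969), 235--254.

\bibitem{Ge} A. Genevois, \emph{Cubical-like geometry of quasi-median graphs
and applications to geometric group theory}, arXiv:1712.01618.

\bibitem{Ha} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press,
2002.

\bibitem{Ma} S. B. Maurer, \emph{Matroid basis graphs I},
J. Combin. Theory Ser. B \textbf{14} (1973), 216--240.

\bibitem{MNST} R. Misawa, Y. Nishimura, T. Saito, and Y. Tanaka,
\emph{Combinatorial criteria for diagonality in magnitude homology},
arXiv:2611.36993.

\bibitem{Os} D. Osajda, \emph{A combinatorial non-positive curvature I: weak
systolicity}, arXiv:1305.4661.

\end{thebibliography}

\end{document}
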